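\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\allowdisplaybreaks

\title{The Capacity of Private Information Retrieval from\\ Colluding Servers on Sparse Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private information retrieval (PIR) with $T$ colluding servers, a user downloads one message while hiding its index from every set of $T$ servers. Raviv, Tamo and Yaakobi introduced the setting in which the $N$ servers are the vertices of a graph and each edge is a message stored at its two endpoints. For regular graphs of girth larger than $T$, they placed the capacity between $1/N$ and $2/N$.

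We close this gap for almost all regular graphs of any fixed degree. For every $T$, the capacity of a random regular graph, or of any regular graph with few short cycles, is $\left(\frac{2T}{2T-1}-o(1)\right)\frac1N$. No regular graph of degree at least two has capacity above $\frac{2T}{(2T-1)N}$, and at fixed degree this value is approached if and only if short cycles are rare. More generally, when each message is stored on $r$ servers according to a regular hypergraph of fixed degree with few short cycles, the optimal download per server tends to $\frac{rm+1}{r((r-1)m+1)}$ times the message size, where $m=\lfloor\frac{T-1}{r-1}\rfloor$. We also find the exact capacity of every path with $2T\mid N$ and every cycle with $T\mid N$. The converse bounds cover nonlinear schemes with vanishing error. The schemes are linear, perfectly private and error free.
\end{abstract}

\section{Introduction}

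A user who reads a record from a distributed storage system normally discloses which record is being read. Private information retrieval (PIR), introduced by Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS}, asks how much communication is needed to avoid this disclosure. For long messages the download dominates the cost, and the capacity is the largest possible ratio of the message size to the download. When all $N$ servers hold all $K$ messages, Sun and Jafar showed that the capacity is $(1+\frac1N+\cdots+\frac1{N^{K-1}})^{-1}$ \cite{SJ}. If any $T$ servers may pool their queries, the same formula holds with $T/N$ in place of $1/N$ \cite{SJT}.

Large systems keep only a few copies of each message. Raviv, Tamo and Yaakobi \cite{RTY} modeled such a system by a hypergraph whose vertices are the servers and whose edges are the messages. With two copies per message this is a graph. They gave a scheme of rate $1/N$ that is private against every coalition containing no cycle. Regular graphs of large girth are thus natural designs, since they balance the storage and resist large coalitions. For regular graphs and $T\ge2$, they also proved that the rate is at most $2/N$. Sadeh, Gu and Tamo \cite{SGT} extended this bound to $T=1$. These results leave a gap of a factor of two.

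Most later work on graphs concerns $T=1$. The capacity of a cycle is $\frac2{N+1}$, by Banawan and Ulukus \cite{BU}, and that of a path is $\frac2N$, by Kong et al.\ \cite{Kong}. Stars have capacity $\Theta(N^{-1/2})$ \cite{SGT}, and the star with four leaves was solved by Yao and Jafar \cite{YJ}. Ge, Wang, Xu and Zhang \cite{Ge} achieved the rate $(\frac43-o(1))\frac1N$ on the complete graph, and hence on every graph.

Less is known under collusion. Jia and Jafar \cite{JJ} studied the limit in which every edge carries infinitely many messages. With $r>T$ copies of each message they achieve the rate $(r-T)/N$, while for $r\le T$ the capacity vanishes in that limit. With finitely many messages the answer depends on finer properties of the graph, and collusion in graph-based storage was recently described as largely open \cite{VAK}.

\textbf{Summary of Contributions--} We determine the asymptotic capacity of regular storage hypergraphs with few short cycles, for every replication factor $r$, every coalition size $T$ and every fixed degree. This class contains the large-girth designs of fixed degree proposed in \cite{RTY}, and almost all regular hypergraphs. For $r=2$ and $T\geq2$, the answer lies strictly between the two bounds of \cite{RTY}. For $r=2$ we also show that no other regular graph does better, and we identify exactly which sequences of regular graphs attain the limit.

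The converse rests on a linear program that is valid for every storage hypergraph. We bound its value by averaging the constraints over random subtrees and random walks.

The scheme needs two new ingredients. The first is a family of local linear maps that depends on the desired message, but whose restriction to any tree of at most $T$ servers is unique up to changes of basis. This solves the problem on hypergraphs without cycles. The second is a set of extra downloads that cuts every route from the desired message to a cycle. These downloads surround the desired message, yet they look the same to a coalition wherever that message is.

\subsection{Notation}
We write $[1:n]$ for $\{1,\ldots,n\}$. A set in a subscript denotes a tuple, so that $W_X=(W_e)_{e\in X}$. For numbers $d_v$ and a set $S$, we put $d(S)=\sum_{v\in S}d_v$. The $n\times n$ identity matrix is $I_n$, and $\otimes$ is the Kronecker product. The left kernel of a matrix $M$ is the space of row vectors $x$ with $xM=0$.

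\section{Graph-Based PIR with Collusion: Problem Statement}

The system is a hypergraph $G=(V,E)$, where $V$ is a set of $N$ servers and $E$ indexes the messages. Each message is stored in full on exactly $r\ge2$ servers. We write $v\in e$ if server $v$ stores message $e$, and $e\subseteq S$ if all servers of $e$ lie in $S$. The set of messages stored by at least one server of $S$ is $E(S)$. The contents $W_e$ are independent and uniform on $L$ bits.

To retrieve a message $\theta\in E$, the user draws queries $Q^{[\theta]}_V$ independently of $W_E$ and sends $Q_v^{[\theta]}$ to server $v$. The answer $A_v^{[\theta]}$ is a function of $Q_v^{[\theta]}$ and the messages stored at $v$. The \emph{correctness constraint} with tolerance $\varepsilon$ is
\begin{equation}\label{eq:correct}
H\big(W_\theta\mid A^{[\theta]}_V,Q^{[\theta]}_V\big)\le\varepsilon L,\qquad\forall\,\theta\in E.
\end{equation}
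The \emph{privacy constraint}, for a given $T\ge1$, is the equality in distribution
\begin{equation}\label{eq:private}
Q_S^{[\theta]}\sim Q_S^{[\theta']},\qquad\forall\,\theta,\theta'\in E,\quad\forall\,S\subseteq V\text{ with }|S|\le T.
\end{equation}
It follows that the joint law of $(Q_S^{[\theta]},A_S^{[\theta]},W_E)$ does not depend on $\theta$ when $|S|\le T$.

The normalized download cost of a scheme is $\frac1L\sum_vH(A_v^{[\theta]}\mid Q_v^{[\theta]})$. The sum is a lower bound on the expected number of downloaded bits. For our schemes we count the actual, fixed, answer lengths, so the results hold under either convention. Let $D^*(G,T)$ be the infimum of all $D$ such that, for every $\varepsilon>0$, some scheme with some $L$ satisfies \eqref{eq:correct} and \eqref{eq:private} at cost at most $D$. The capacity is
\[
C^*(G,T)=1/D^*(G,T).
\]

\subsection{Cycles and Subtrees of the Storage Hypergraph}

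The \emph{degree} of a server is the number of messages it stores, and $G$ is \emph{$\Delta$-regular} if all degrees equal $\Delta$. By a \emph{graph} we mean the case $r=2$ without parallel edges.

The \emph{incidence graph} $\cI$ is the bipartite graph on $V\cup E$ that joins $v$ to $e$ when $v\in e$. Distances are always measured in $\cI$. A \emph{cycle of length $n$} in $G$ is a cycle of length $2n$ in $\cI$, which for graphs is the usual notion. The \emph{girth} is the length of a shortest cycle, and $\tau_g(G)$ is the number of cycles of length at most $g$. A sequence of hypergraphs with $N\to\infty$ is \emph{locally tree-like} if $\tau_g=o(N)$ for every fixed $g$.

A \emph{subtree} is built from a single server by adding messages one at a time. Each new message shares exactly one server with the part already built, and brings its other $r-1$ servers with it. A subtree with $k$ messages therefore has $(r-1)k+1$ servers. We put
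\begin{equation}\label{eq:params}
m=\left\lfloor\frac{T-1}{r-1}\right\rfloor,\qquad c=(r-1)m+1,\qquad a=rm+1,\qquad\delta=\frac{a}{rc}.
\end{equation}
Thus $m$ is the largest number of messages in a subtree that fits inside a coalition, and $c\le T$ is the number of servers of such a subtree. For $r=2$ we have $\delta=1-\frac1{2T}$.

\section{Main Results and Discussions}

We begin with a lower bound on the download cost that applies to every hypergraph.

\begin{theorem}\label{thm:lp}
For every $G$ and $T$ there are nonnegative numbers $d_v$, for $v\in V$, and $f(S,X)$, for $|S|\le T$ and $X\subseteq E(S)$, such that $d(V)\le D^*(G,T)$ and the following hold.
\begin{itemize}
\item[\textup{(L1)}] $f(S,X)\le d(S)$.
\item[\textup{(L2)}] $f(S,X)\ge|X|$ if $e\subseteq S$ for every $e\in X$.
\item[\textup{(L3)}] Let $\theta\in F\subseteq E$, and let $S_1,\ldots,S_k$ be disjoint sets of at most $T$ servers whose union contains every server of every message in $F$. Let $F_i$ be the set of messages in $F\setminus\{\theta\}$ that belong to $E(S_i)$ but to no $E(S_j)$ with $j<i$. Then
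\[
\sum_{i=1}^kf\big(S_i,F\cap E(S_i)\big)\ \ge\ 1+\sum_{i=1}^kf(S_i,F_i).
\]
\end{itemize}
\end{theorem}

Our main result says that on regular hypergraphs with few short cycles the optimal download per server is $\delta$.

\begin{theorem}\label{thm:main}
Let all degrees of $G$ be at most $\Delta$, where $\Delta\ge2$, and put $\Lambda=r\Delta$.
\begin{itemize}
\item[\textup{(a)}] If $G$ is $\Delta$-regular, then
\[
D^*(G,T)\ \ge\ \delta N-\Lambda^T\,\tau_{2m+1}(G).
\]
\item[\textup{(b)}] For every integer $g\ge10\Lambda^{3T}$,
\[
D^*(G,T)\ \le\ \Big(\delta+\frac{\Lambda^{T+1}}{g}\Big)N+\tau_g(G).
\]
If $G$ has no cycle, then $D^*(G,T)\le\delta N$.
\end{itemize}
\end{theorem}

For graphs the lower bound needs no assumption on cycles. In fact every short cycle raises it.

\begin{theorem}\label{thm:graphs}
Let $G$ be a $\Delta$-regular graph with $\Delta\ge2$. For $n\ge3$, let $\kappa_n$ be its number of cycles of length $n$. Then, for every $n\geq3$,
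\[
D^*(G,T)\ \ge\ \Big(1-\frac1{2T}\Big)N+\frac{\kappa_n}{2T\,\Delta^{4Tn}}.
\]
In particular, $C^*(G,T)\le\frac{2T}{(2T-1)N}$.
\end{theorem}

\begin{corollary}\label{cor:limit}
Fix $r\ge2$, $\Delta\ge2$ and $T\ge1$. Every locally tree-like sequence of $\Delta$-regular hypergraphs satisfies
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}N\cdot C^*(G,T)=\frac{r\big((r-1)m+1\big)}{rm+1}.
\end{equation}
For a uniformly random simple $\Delta$-regular hypergraph, the same limit holds in probability. A sequence of $\Delta$-regular graphs satisfies \eqref{eq:limit} if and only if it is locally tree-like.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main}, divide by $N$, let $N\to\infty$, and then let $g\to\infty$. This gives \eqref{eq:limit}. In a random $\Delta$-regular $r$-uniform hypergraph, the expectation of $\tau_g$ stays bounded for each fixed $g$. This is a standard consequence of the configuration model \cite{Bol,CFMR}, and Markov's inequality then gives $\tau_g/N\to0$ in probability. Finally, if a sequence of graphs satisfies \eqref{eq:limit}, then Theorem~\ref{thm:graphs} forces $\kappa_n=o(N)$ for every $n$.
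\end{proof}

\begin{remark}
Table~\ref{tab:values} lists the first values of \eqref{eq:limit}. For $r=2$ and $T=1$, the upper bound $2/N$ of \cite{SGT} is asymptotically tight for almost all regular graphs. For $r=2$ and $T\ge2$, neither bound of \cite{RTY} is tight. However, Theorem~\ref{thm:graphs} shows that their scheme is within a factor $\frac{2T}{2T-1}$ of optimal on every regular graph of degree at least two and girth above $T$.

For $T<r$ the limit is $r$, so collusion costs nothing asymptotically. For larger $T$ the limit decreases toward $r-1$. This differs sharply from the regime of infinitely many messages per edge \cite{JJ}, where the capacity is zero for $T\ge r$.
\end{remark}

\begin{table}[ht]
\centering
\caption{The limit of $N\cdot C^*(G,T)$ for locally tree-like regular storage.}\label{tab:values}
\medskip
\begin{tabular}{c|cccccc}
&$T=1$&$T=2$&$T=3$&$T=4$&$T=5$&$T\to\infty$\\\hline
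$r=2$&$2$&$4/3$&$6/5$&$8/7$&$10/9$&$1$\\
$r=3$&$3$&$3$&$9/4$&$9/4$&$15/7$&$2$
\end{tabular}
\end{table}

The same bounds give exact capacities at finite $N$.

\begin{theorem}\label{thm:exact}
If $G$ is a path on $N$ servers and $2T\mid N$, then $C^*(G,T)=\frac{2T}{(2T-1)N}$. If $G$ is a cycle on $N\ge3$ servers and $T\mid N$, then $C^*(G,T)=\frac{2T}{(2T-1)N+T}$.
\end{theorem}

At $T=1$ these are the values found in \cite{Kong} and \cite{BU}. The next example shows where the constant $\delta$ comes from.

\begin{example}\label{ex:two}
Let $r=T=2$, so that $\delta=3/4$.

\smallskip\noindent\textbf{Converse--} Take a path $u',u,v,v'$, and reveal all messages except the three on this path. Suppose the user wants the middle one. The pair $\{u',u\}$ must not be able to rule out that its common message is wanted. Since no other server holds that message, the answers of this pair determine it once the middle message is known. The same is true of $\{v,v'\}$. Hence the four answers carry three messages. In a regular graph of girth at least four, averaging over such paths gives $3/4$ per server.

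\smallskip\noindent\textbf{Achievable Scheme--} Let $G$ be a tree, and let each message have four bits $(w_1,w_2,w_3,w_4)$. Each server forms a triple of bits from each of its messages and returns the sum of these triples. The triples are as follows.
\begin{center}
\begin{tabular}{c|cc}
&one endpoint&other endpoint\\\hline
undesired message&$(w_1,w_2,w_3)$&$(w_1,w_2,w_4)$\\
desired message $\theta$&$(w_1,w_2,w_3)$&$(w_3,w_4,w_1)$
\end{tabular}
\end{center}
Removing $\theta$ splits the tree into two sides. Add the first two answer bits of all servers on one side. The undesired messages cancel, leaving $(w_1,w_2)$ of $\theta$ on one side and $(w_3,w_4)$ on the other.

In both rows of the table the two triples have exactly two bits in common. The user randomly permutes the bits of each message and the three answer positions of each server. Two adjacent servers then cannot tell the rows apart, and two nonadjacent servers receive independent queries. The cost is $3N/4$.

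On a graph with cycles the two sides meet, and this decoding fails. Section~\ref{sec:patch} repairs it.
\end{example}

\section{Proof of Theorem \ref{thm:lp}: General Lower Bound on $D^*(G,T)$}

Fix a scheme with tolerance $\varepsilon$. We omit the superscript $[\theta]$ when the demand is clear. Define
\[
d_v=\frac1LH(A_v\mid Q_v),\qquad f(S,X)=\frac1LH\big(A_S\mid Q_S,W_{E\setminus X}\big).
\]
By \eqref{eq:private}, these numbers are the same for every demand. Two facts will be used repeatedly. Since the queries are independent of the messages, the conditional law of $(A_S,W_E)$ given $Q_V$ depends only on $Q_S$. Also, conditioning on messages outside $E(S)$ does not change the entropy in the definition of $f(S,X)$.

Inequality (L1) is subadditivity of entropy.

For (L2), fix $e\in X$ and let $e$ be the demand. Servers outside $S$ store no message of $X$, so their answers are functions of $Q_V$ and $W_{E\setminus X}$. By \eqref{eq:correct},
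\[
H\big(W_e\mid A_S,Q_S,W_{E\setminus X}\big)=H\big(W_e\mid A_V,Q_V,W_{E\setminus X}\big)\le\varepsilon L.
\]
The left side does not depend on the demand. We may therefore fix one demand and add these inequalities over $e\in X$. This gives
\[
Lf(S,X)=I\big(W_X;A_S\mid Q_S,W_{E\setminus X}\big)\ge(1-\varepsilon)|X|L.
\]

For (L3), let $\theta$ be the demand. Then
\begin{align*}
L\sum_{i}f\big(S_i,F\cap E(S_i)\big)
&\overset{(a)}{\ge}H\big(A_V\mid Q_V,W_{E\setminus F}\big)\\
&\overset{(b)}{\ge}(1-\varepsilon)L+H\big(A_V\mid Q_V,W_{E\setminus F},W_\theta\big)\\
&\ge(1-\varepsilon)L+\sum_iH\big(A_{S_i}\mid Q_V,W_{E\setminus F},W_\theta,A_{S_1},\ldots,A_{S_{i-1}}\big)\\
&\overset{(c)}{\ge}(1-\varepsilon)L+\sum_iH\big(A_{S_i}\mid Q_V,W_{E\setminus F_i}\big)\\
&=(1-\varepsilon)L+L\sum_if(S_i,F_i).
\end{align*}
Step $(a)$ uses subadditivity and the fact that servers outside $\bigcup_iS_i$ store no message of $F$. Step $(b)$ uses \eqref{eq:correct}, as in \cite{SJ}. Step $(c)$ holds because $E\setminus F_i$ contains $\theta$, all of $E\setminus F$, and everything stored in $S_1,\ldots,S_{i-1}$. This replacement of earlier answers by the contents of their servers is used by Attia, Kumar and Tandon \cite[Lemma~1]{AKT}, and for graphs in \cite{SGT}. Here it is applied to coalitions.

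Finally, take a sequence of schemes with $\varepsilon\to0$ and cost at most $D^*(G,T)+o(1)$. The numbers $d_v$ and $f(S,X)$ are bounded and finite in number, so they converge along a subsequence. The limits satisfy (L1)--(L3). \qed

\section{Proof of Theorems \ref{thm:main}(a) and \ref{thm:graphs}: Lower Bounds for Regular Storage}

Throughout this section, $d$ and $f$ are given by Theorem~\ref{thm:lp}.

\begin{lemma}\label{lem:join}
Let $S_1,\ldots,S_k$ be disjoint sets of at most $T$ servers, and let $\theta\subseteq\bigcup_iS_i$. For each $i$, let $X_i$ be a set of messages $e\ne\theta$ with $e\subseteq S_i$, and suppose that $\theta\in E(S_i)$. Then
\[
\sum_id(S_i)\ \ge\ \sum_if\big(S_i,X_i\cup\{\theta\}\big)\ \ge\ 1+\sum_i|X_i|.
\]
\end{lemma}

\begin{proof}
The first inequality is (L1). For the second, apply (L3) with $F=\{\theta\}\cup\bigcup_iX_i$. Then $F_i=X_i$, and (L2) completes the bound.
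\end{proof}

\subsection{Hypergraphs with Few Short Cycles}

Let $G$ be $\Delta$-regular. Choose a message $\theta$ uniformly at random and list its $r$ servers in random order. From each of them grow a \emph{leg} by repeating the following step $m$ times. At the current server, choose a uniformly random message other than the one through which the server was reached. List the other $r-1$ servers of this message in random order, and move to the first of them.

Each leg lists $c$ servers, counting its starting server. We obtain a locally injective map into $\cI$ from a fixed rooted tree of depth $2m+1$ with $rc$ server nodes. By regularity and induction on the depth, every edge of this tree is mapped to a uniformly random edge of $\cI$. So every listed server is uniform on $V$.

If the map is injective, the legs are disjoint subtrees with $m$ messages and $c\le T$ servers each. By Lemma~\ref{lem:join}, the listed servers then have total weight at least $1+rm=a$. Let $p$ be the probability that the map is not injective. Taking expectations gives
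\begin{equation}\label{eq:average}
rc\cdot\frac{d(V)}N\ge(1-p)\,a.
\end{equation}

If the map is not injective, take a closest pair of tree nodes with the same image. The path between them is mapped onto a cycle of $\cI$ of length at most $4m+2$. Every message on this cycle is within distance $2m$ of $\theta$. Mark one message on each of the $\tau_{2m+1}$ such cycles of $\cI$. At most $\sum_{j=0}^m\Lambda^j\le2\Lambda^m$ messages lie within distance $2m$ of a marked message, and $|E|=N\Delta/r$. Hence
\[
p\le\frac{2r\Lambda^m\tau_{2m+1}}{\Delta N}\le\frac{\Lambda^T\tau_{2m+1}}N,
\]
where we used $\Delta\ge2$ and $m\le T-1$. Since $\delta\le1$, inequality \eqref{eq:average} gives Theorem~\ref{thm:main}(a). \qed

\subsection{Arbitrary Regular Graphs}

Now let $G$ be a graph, and define the excess of a server by $x_v=d_v-(1-\frac1{2T})$. In this subsection, paths and walks are sequences of vertices of $G$.

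\begin{lemma}\label{lem:pieces}
Let $P=(v_1,\ldots,v_n)$ be a path in $G$.
\begin{itemize}
\item[\textup{(i)}] If $n\le2T$, then $x(P)\ge\frac n{2T}-1$.
\item[\textup{(ii)}] Suppose that an edge $\theta$ not on $P$ joins $v_n$ to some $v_i$. If $n\le2T$ or $i=1$, then
\[
d(P)\ge n-\frac{\lceil n/T\rceil-1}2,\qquad\text{and hence}\qquad x(P)\ge\frac1{2T}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Cut $P$ into $k=\lceil n/T\rceil$ consecutive nonempty pieces $S_1,\ldots,S_k$ of at most $T$ vertices. Let $X_j$ be the set of path edges inside $S_j$, and let $e_j$ be the path edge from $S_j$ to $S_{j+1}$. Then $\sum_j|X_j|=n-k$.

(i) We have $d(P)\ge n-1$. This follows from (L1) and (L2) if $k=1$, and from Lemma~\ref{lem:join} with the message $e_1$ if $k=2$.

(ii) Suppose first that $\theta$ lies inside $S_k$. Then $k\le2$. Adding $\theta$ to $X_k$ and arguing as in (i) gives $d(P)\ge n$.

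Otherwise $k\ge2$, and $\theta$ joins $S_k$ to $S_1$. Let $F$ consist of $\theta$ and the path edges. Apply (L3) once in the order $S_1,\ldots,S_k$ and once in the reverse order. Adding the two inequalities and using (L1),
\begin{align*}
2d(P)&\ge2+f(S_1,X_1)+f(S_k,X_k)+\sum_{j=1}^{k-1}\Big[f\big(S_j,X_j\cup\{e_j\}\big)+f\big(S_{j+1},X_{j+1}\cup\{e_j\}\big)\Big]\\
&\overset{(a)}{\ge}2+|X_1|+|X_k|+\sum_{j=1}^{k-1}\big(1+|X_j|+|X_{j+1}|\big)\\
&=2n-(k-1),
\end{align*}
where $(a)$ uses (L2) and Lemma~\ref{lem:join}. The bound on $x(P)$ follows from $k-1\le(n-1)/T$.
\end{proof}

A walk is \emph{non-backtracking} if it never returns at once along the edge it has just used. The excess of a walk is the sum of $x_v$ over its vertices, counted with multiplicity.

\begin{lemma}\label{lem:walk}
Every non-backtracking walk has excess at least $-1$.
\end{lemma}

\begin{proof}
We use induction on the length. Let $P$ be the longest initial segment that has at most $2T$ vertices, all distinct. If $P$ is the whole walk, apply Lemma~\ref{lem:pieces}(i). Otherwise, either $P$ has $2T$ vertices, or the next step leads back into $P$ along an edge not on $P$. In both cases $x(P)\ge0$, by parts (i) and (ii) respectively. Remove $P$ and apply the induction hypothesis to the rest.
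\end{proof}

We can now prove Theorem~\ref{thm:graphs}. Put $\ell=4Tn$. Start a random non-backtracking walk on a uniformly random directed edge, and run it until it has $s\ell$ vertices. By regularity, every step traverses a uniformly random directed edge.

Divide the walk into $s$ windows of $\ell$ consecutive vertices. Call a window \emph{winding} if it lists the vertices of an $n$-cycle, in order, $4T$ times. There are $2n\kappa_n$ such sequences, so each window is winding with probability
\[
\rho=\frac{2n\kappa_n}{N\Delta(\Delta-1)^{\ell-2}}.
\]
A winding window has excess at least $4T\cdot\frac1{2T}=2$, by Lemma~\ref{lem:pieces}(ii). If there are $Z$ winding windows, the rest of the walk consists of at most $Z+1$ non-backtracking walks. By Lemma~\ref{lem:walk}, the total excess is at least $2Z-(Z+1)=Z-1$. Taking expectations gives $s\ell\,x(V)/N\ge s\rho-1$. Letting $s\to\infty$,
\[
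x(V)\ge\frac{N\rho}{\ell}\ge\frac{\kappa_n}{2T\Delta^{4Tn}},
\]
which proves Theorem~\ref{thm:graphs}. \qed

\begin{remark}
In a vertex-transitive graph of girth $g$, every server lies on the same number of $g$-cycles. Averaging Lemma~\ref{lem:pieces}(ii) over these cycles gives $D^*(G,T)\ge(\delta+\frac1{2Tg})N$. So for $r=2$ the order $1/g$ in Theorem~\ref{thm:main}(b) is best possible.
\end{remark}

\section{Proof of Theorem \ref{thm:main}(b): Achievability for General $(r,T)$}

Each message is divided into blocks of $rc$ field symbols. For each block, server $v$ applies an $a\times rc$ matrix $M_{v,e}$ to each of its messages and returns the sum. We first construct these matrices, then the extra downloads that deal with cycles, and then the complete scheme.

\subsection{Design of the Local Matrices}

For a matrix $M$ with $a$ rows, let $\overline M$ denote its first $c$ rows.

\begin{lemma}\label{lem:block}
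Suppose that $G$ has no cycle of length at most $T$. There are a finite field $\F$ of characteristic two and matrices $M^\theta_{v,e}\in\F^{a\times rc}$, for all $\theta,e\in E$ and $v\in e$, with the following properties.
\begin{itemize}
\item[\textup{(P1)}] $\sum_{v\in e}\overline M{}^{\theta}_{v,e}=0$ for every $e\ne\theta$.
\item[\textup{(P2)}] Stacking the $r$ matrices $\overline M{}^{\theta}_{v,\theta}$, $v\in\theta$, gives an invertible matrix.
\item[\textup{(P3)}] For all $\theta,\theta'$ and all $|S|\le T$, there are invertible matrices $h_v$ and $u_e$ such that $M^{\theta'}_{v,e}=h_vM^\theta_{v,e}u_e$ for all $v\in S$ and $e\ni v$.
\end{itemize}
\end{lemma}

Properties (P1) and (P2) will give correctness, and (P3) will give privacy. Cancelling undesired messages in a sum of answers, and rescaling along a tree to prove privacy, are the basis of the scheme in \cite{RTY}, which uses $1\times1$ matrices. With rectangular matrices, two families on a tree need not be equivalent, and (P3) requires a separate argument.

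We use the following fact: two matrices of the same size with the same left kernel have the same column space, so they differ by an invertible factor on the right.

If $m=0$, then $a=c=1$ and $T<r$. For $e\ne\theta$, take $r$ rows in $\F^r$ that sum to zero and of which any $r-1$ are independent. For $\theta$, take the rows of $I_r$. A coalition sees at most $r-1$ rows for each message, and these are independent. So (P3) holds with $h_v=1$.

From now on let $m\ge1$, and put $b=a-1=rm$. Suppose that a $b\times a$ matrix $\Phi_{v,e}$ of rank $b$ is given for each $v\in e$. Define the \emph{relation space} of $e$ as
\begin{equation}\label{eq:relation}
R_e=\big\{(y\Phi_{v,e})_{v\in e}:\ y\in\F^b\big\}\subseteq(\F^a)^r.
\end{equation}
It will be the space of linear dependencies among the rows of the matrices $M_{v,e}$, $v\in e$. A \emph{section} of a subtree $\cT$ assigns a row vector $z_v\in\F^a$ to each of its servers, so that $(z_v)_{v\in e}\in R_e$ for each of its messages. The sections form a vector space $\Gamma(\cT)$. Since each map $y\mapsto y\Phi_{v,e}$ is injective, sections have two properties.
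\begin{itemize}
\item[(S1)] A section is determined by its value at any one server.
\item[(S2)] Let $\cT$ be obtained from $\cT'$ by adding a message $e$ at the server $w$. A section $z$ of $\cT'$ extends to $\cT$ if and only if $z_w$ lies in the row space of $\Phi_{w,e}$, which is a hyperplane. The extension is unique.
\end{itemize}
Thus a subtree with $k$ messages has $\dim\Gamma(\cT)\ge a-k$. The next lemma shows that when equality holds, the relation spaces are determined up to changes of basis.

\begin{lemma}\label{lem:rigid}
Let $\cT$ be a subtree with $k$ messages. Let $\Phi$ and $\widetilde\Phi$ be two families of rank $b$ matrices on $\cT$, both with a section space of dimension $a-k$. Then there are invertible $a\times a$ matrices $h_v$ such that
\[
\widetilde R_e=\big\{(\xi_vh_v)_{v\in e}:\ \xi\in R_e\big\}\qquad\text{for every message $e$ of }\cT.
\]
\end{lemma}

\begin{proof}
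We use induction on $k$, the case $k=0$ being trivial. Let $\cT$ be obtained from $\cT'$ by adding $e$ at $w$. By (S2), both families have a section space of dimension exactly $a-k+1$ on $\cT'$, and in both families some section of $\cT'$ fails to extend. By the induction hypothesis, we may change bases at the servers of $\cT'$ so that the two families have the same relation spaces on $\cT'$. They then have the same space $\Gamma(\cT')$.

Let $\phi$ and $\widetilde\phi$ be nonzero column vectors with $\Phi_{w,e}\phi=0$ and $\widetilde\Phi_{w,e}\widetilde\phi=0$. The conditions $z_w\phi=0$ and $z_w\widetilde\phi=0$ define two proper subspaces of $\Gamma(\cT')$. A vector space is not the union of two proper subspaces. So there is a section $z$ of $\cT'$ with $z_w\phi\ne0$ and $z_w\widetilde\phi\ne0$. Put
\[
\psi_w=\frac{\phi-\widetilde\phi}{z_w\widetilde\phi}.
\]
Moving outward from $w$, choose column vectors $\psi_v$ at the other servers of $\cT'$ so that, for each message $e'$ of $\cT'$, the vector $\Phi_{v,e'}\psi_v$ is the same for all $v\in e'$. This is possible because each $\Phi_{v,e'}$ has full row rank and $\cT'$ has no cycle. It follows from \eqref{eq:relation} that for $\xi\in R_{e'}$, the scalar $\xi_v\psi_v$ is the same for all $v\in e'$. In particular, $z_v\psi_v$ is constant on $\cT'$.

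For the servers of $\cT'$, define $h_v=I_a+\psi_vz_v$. These matrices are invertible, since
\[
\det h_v=1+z_v\psi_v=1+z_w\psi_w=\frac{z_w\phi}{z_w\widetilde\phi}\ne0.
\]
For $\xi\in R_{e'}$ we have $\xi_vh_v=\xi_v+(\xi_v\psi_v)z_v$. So the matrices $h_v$ add to $\xi$ a multiple of $(z_v)_{v\in e'}\in R_{e'}$. Hence they map every relation space of $\cT'$ onto itself.

Next, $h_w\widetilde\phi=\phi$, and therefore $\Phi_{w,e}h_w\widetilde\phi=0$. Thus $\Phi_{w,e}h_w$ and $\widetilde\Phi_{w,e}$ have the same row space, and $\Phi_{w,e}h_w=B\widetilde\Phi_{w,e}$ for some invertible $B$. The other servers $v\in e$ do not belong to $\cT'$. For each of them, $\Phi_{v,e}$ and $B\widetilde\Phi_{v,e}$ both have full row rank, so we can choose an invertible $h_v$ with $\Phi_{v,e}h_v=B\widetilde\Phi_{v,e}$. The matrices $h_v$ now also map $R_e$ onto $\widetilde R_e$.
\end{proof}

It remains to find a family that attains the minimum dimension on all small subtrees, and yet has a $c$-dimensional space of sections on every subtree that avoids $\theta$. Note that $a=c+m$ and $b=c+(m-1)$.

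\begin{lemma}\label{lem:generic}
Over every sufficiently large finite field of characteristic two, and for every $\theta$, there are $b\times a$ matrices $\Phi_{v,e}$ with the following properties.
\begin{itemize}
\item[\textup{(G1)}] For $e\ne\theta$, the matrix $\Phi_{v,e}$ is block diagonal, with blocks $I_c$ and $\Phi'_{v,e}\in\F^{(m-1)\times m}$.
\item[\textup{(G2)}] Every $\Phi_{v,e}$ has rank $b$.
\item[\textup{(G3)}] The last $m$ columns of the $r$ matrices $\Phi_{v,\theta}$ together form an invertible $b\times b$ matrix.
\item[\textup{(G4)}] Every subtree with $k\le m$ messages has a section space of dimension $a-k$.
\end{itemize}
\end{lemma}

\begin{proof}
Impose (G1), and regard the entries of all $\Phi'_{v,e}$ and $\Phi_{v,\theta}$ as indeterminates. When $m=1$, condition (G1) means $\Phi_{v,e}=(I_c\ \ 0)$.

For a subtree $\cT$ with $k\le m$ messages, consider the equations $z_v=y_e\Phi_{v,e}$, for $v\in e$ and $e$ in $\cT$, in the unknowns $z_v$ and $y_e$. There are $((r-1)k+1)a+kb$ scalar unknowns and $kra$ scalar equations, and the difference is $a-k$. Under (G2), solutions correspond bijectively to sections. So (G4) for $\cT$ follows if this system has full row rank.

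We therefore need finitely many matrices of polynomials to have full rank at the same time. It suffices to give each of them full rank by some assignment over $\F_2$. Each then has a maximal minor that is a nonzero polynomial, and the product of these minors takes a nonzero value over every large enough field. Such assignments plainly exist for (G2) and for (G3). For the system attached to $\cT$ there are two cases.

\smallskip\noindent$\bullet$ \emph{$\cT$ does not contain $\theta$.} By (G1), $\Gamma(\cT)$ is the direct sum of $\F^c$ and the section space of the family $\Phi'$. The latter has dimension $m$ on a single server. Add the messages of $\cT$ one at a time, choosing every $\Phi'_{v,e}$ of rank $m-1$. When $e$ is added at $w$, the current section space of $\Phi'$ is nonzero, since fewer than $m$ messages have been added. By (S1), we can choose the row space of $\Phi'_{w,e}$ to miss the value at $w$ of one of these sections. By (S2), the dimension then drops by one. At the end, $\dim\Gamma(\cT)=c+m-k=a-k$.

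\smallskip\noindent$\bullet$ \emph{$\cT$ contains $\theta$.} Deleting $\theta$ leaves disjoint subtrees $\cT_w$, $w\in\theta$, with $k_w$ messages, where $\sum_wk_w=k-1$. Choose their matrices as in the first case. By (S1), the values at $w$ of the sections of $\cT_w$ form the left kernel of some $a\times k_w$ matrix $\Psi_w$ of rank $k_w$. The solutions of the system for $\cT$ then correspond bijectively to the vectors $y_\theta\in\F^b$ with $y_\theta\Phi_{w,\theta}\Psi_w=0$ for all $w\in\theta$. Since $\Psi_w$ has a left inverse, $\Phi_{w,\theta}\Psi_w$ can be made any $b\times k_w$ matrix. Make the $k-1$ resulting columns distinct unit vectors. The solution space then has dimension $b-(k-1)=a-k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block} for $m\ge1$]
Choose one field that is large enough for every $\theta$, and for each $\theta$ take a family from Lemma~\ref{lem:generic}. Each $R_e$ has codimension $ra-b=rc$ in $(\F^a)^r$. Choose an $ra\times rc$ matrix whose left kernel is $R_e$, and let $M^\theta_{v,e}$, $v\in e$, be its $r$ groups of $a$ rows.

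Let $e\ne\theta$ and $\lambda\in\F^c$. By (G1), the vector whose $r$ components all equal $(\lambda,0)$ lies in $R_e$. This is (P1).

A dependency among the rows in (P2) is a vector $(y\Phi_{v,\theta})_{v\in\theta}$ in which every component ends in $m$ zeros. By (G3) this forces $y=0$, which proves (P2).

For (P3), consider the messages $e\subseteq S$. Since $G$ has no cycle of length at most $T$, they form disjoint subtrees, each with at most $m$ messages. By (G4), Lemma~\ref{lem:rigid} applies on each subtree to the families for $\theta$ and $\theta'$. Let $h_v$ be the inverse of the matrix it provides, and let $h_v=I_a$ at the remaining servers of $S$.

For $e\in E(S)$, compare the stack of the matrices $h_vM^\theta_{v,e}$ with the stack of the matrices $M^{\theta'}_{v,e}$, where $v$ ranges over the servers of $e$ in $S$. If $e\subseteq S$, the two stacks have the same left kernel by Lemma~\ref{lem:rigid}. Otherwise both left kernels are zero, because a vector in a relation space vanishes as soon as one of its components does. In either case the stacks differ by an invertible right factor $u_e$.
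\end{proof}

\subsection{Cutting the Cycles Privately}\label{sec:patch}

In this subsection, $G$ has no cycle of length at most $g$, where $g\ge10\Lambda^{3T}$. The number of blocks will be
\[
J=\left\lfloor\frac{g-3T}2\right\rfloor,\qquad\text{so that}\qquad J\ge\frac g4>2\Lambda^{3T}.
\]
The nodes of $\cI$ within distance $g$ of $\theta$ induce a tree, which we root at $\theta$. A message at distance $2j$ from $\theta$ is said to be at \emph{level} $j$. In each block, the user will download one entire level directly. The choice of these downloads must not reveal the position of $\theta$.

A \emph{seed} is a pair $\sigma=(e,v)$ with $v\in e$. Its \emph{patch} is the set of messages at the ends of non-backtracking walks of $2T$ steps in $\cI$ whose first step goes from $e$ to $v$. Let $n_e$ be the number of seeds whose patch contains $e$. Two distinct seeds \emph{conflict} if some message of one patch is within distance $2T$ of some message of the other. None of these definitions involves $\theta$.

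At most $\Lambda^j$ non-backtracking walks of $2j$ steps start at a given message. Hence a patch has at most $\Lambda^T$ messages, and reversing the walks shows that $n_e\le\Lambda^T$. Also, at most $2\Lambda^T$ messages lie within distance $2T$ of a given message. So each seed conflicts with at most $2\Lambda^{3T}<J$ others.

\begin{lemma}\label{lem:color}
For every $\theta$ there is a coloring $\chi_\theta$ of the seeds with colors in $[1:J]$ such that
\begin{itemize}
\item[\textup{(C1)}] conflicting seeds have different colors, and
\item[\textup{(C2)}] for each $j\in[1:J]$, every message at level $j-1+T$ lies in the patch of a seed of color $j$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $j\in[1:J]$, give color $j$ to every seed $(e,v)$ such that $e$ is at level $j-1$ and $v$ is a child of $e$. The patch of such a seed consists of the descendants of $v$ at level $j-1+T$. This gives (C2).

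Two distinct seeds that received color $j$ have different servers at the same depth. Messages in their two patches are therefore at least $4T$ apart in the tree. A path of length at most $2T$ between two such messages would stay within distance $2(J-1+T)+T\le g$ of $\theta$, and so would lie in the tree. Hence the two seeds do not conflict.

Color the remaining seeds one at a time. Each conflicts with fewer than $J$ seeds, so a color consistent with (C1) is always available.
\end{proof}

\subsection{The PIR Scheme}

We keep the assumptions of Section~\ref{sec:patch}. Each message $W_e$ is a column vector of $Jrc$ symbols of $\F$. Independently of the demand, fix an ordering of the seeds and a server $o(e)\in e$ for each message.

\smallskip\noindent$\bullet$ \textbf{Queries.} For the demand $\theta$, let $P_e^\theta$ be the $n_e\times J$ matrix with one row for each seed $\sigma$ whose patch contains $e$. This row is the unit vector with index $\chi_\theta(\sigma)$. As in \cite{SJT}, the user hides the queries with random changes of basis. The user draws independent, uniformly random invertible matrices $U_e$, $Y_v$ and $Y'_e$, of orders $Jrc$, $Ja$ and $n_erc$. Server $v$ receives the matrices
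\begin{equation}\label{eq:q1}
Y_v\,\big(I_J\otimes M^\theta_{v,e}\big)\,U_e,\qquad e\ni v.
\end{equation}
It applies each to the corresponding $W_e$ and returns the sum. In addition, for each $e$ with $n_e>0$, server $o(e)$ receives
\begin{equation}\label{eq:q2}
Y'_e\,\big(P_e^\theta\otimes I_{rc}\big)\,U_e
\end{equation}
and returns its product with $W_e$.

\begin{lemma}\label{lem:decode}
The user recovers $W_\theta$ without error, and the cost is at most $(\delta+\Lambda^{T+1}/g)N$.
\end{lemma}

\begin{proof}
Divide $U_eW_e$ into $J$ blocks $\widehat W_{e,j}\in\F^{rc}$. After removing $Y_v$, the user knows
\[
\alpha_{v,j}=\sum_{e\ni v}\overline M{}^{\theta}_{v,e}\widehat W_{e,j}
\]
for all $v$ and $j$. After removing $Y'_e$, the user knows $\widehat W_{e,j}$ whenever $e$ lies in the patch of a seed of color $j$.

Fix $j\in[1:J]$ and $w\in\theta$, and put $t=j-1+T$. Add the vectors $\alpha_{v,j}$ over $w$ and all servers $v$ that descend from $w$ and lie at distance less than $2t$ from $\theta$. A message below $w$ at a level between $1$ and $t-1$ has all its servers in this sum, so it cancels by (P1). The messages at level $t$ are known in block $j$, by (C2), and can be subtracted. What remains is $\overline M{}^{\theta}_{w,\theta}\widehat W_{\theta,j}$. By (P2), these $r$ vectors determine $\widehat W_{\theta,j}$. Doing this for every $j$ gives $U_\theta W_\theta$, and hence $W_\theta$.

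The user downloads $NJa+rc\sum_en_e$ symbols. Since $|E|\le N\Lambda/r^2$ and $J\ge g/4$, the cost is at most
\[
\frac{Na}{rc}+\frac{|E|\Lambda^T}J\ \le\ \delta N+\frac{4N\Lambda^{T+1}}{r^2g}\ \le\ \delta N+\frac{N\Lambda^{T+1}}g.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:privacy}
The scheme satisfies \eqref{eq:private}.
\end{lemma}

\begin{proof}
Let $|S|\le T$. Join two servers of $S$ if they store a common message, and split $S$ into connected components. The queries of different components involve disjoint sets of the matrices $U_e,Y_v,Y'_e$, so they are independent. We may therefore assume that $S$ is connected.

Any two messages of $E(S)$ are then within distance $2T$. So the seeds whose patches meet $E(S)$ conflict pairwise. By (C1), both $\chi_\theta$ and $\chi_{\theta'}$ are injective on these seeds. Hence there is a single $J\times J$ permutation matrix $\Pi$ with $P_e^{\theta'}=P_e^\theta\Pi$ for all $e\in E(S)$. With $h_v$ and $u_e$ from (P3), we obtain, for $v\in S$ and $e\ni v$,
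\begin{align*}
I_J\otimes M^{\theta'}_{v,e}&=\big(\Pi^{-1}\otimes h_v\big)\big(I_J\otimes M^\theta_{v,e}\big)\big(\Pi\otimes u_e\big),\\
P_e^{\theta'}\otimes I_{rc}&=\big(I_{n_e}\otimes u_e^{-1}\big)\big(P_e^\theta\otimes I_{rc}\big)\big(\Pi\otimes u_e\big).
\end{align*}
Thus the queries \eqref{eq:q1} and \eqref{eq:q2} that $S$ receives for $\theta'$ equal those for $\theta$ after the substitutions
\[
Y_v\mapsto Y_v(\Pi^{-1}\otimes h_v),\qquad Y'_e\mapsto Y'_e(I_{n_e}\otimes u_e^{-1}),\qquad U_e\mapsto(\Pi\otimes u_e)U_e.
\]
These multiply independent uniform invertible matrices by fixed invertible matrices, which leaves their joint law unchanged.
\end{proof}

\noindent$\bullet$ \textbf{General hypergraphs.} Let $G$ be arbitrary, with degrees at most $\Delta$. Before the demand is known, select one message from each cycle of length at most $g$. The user always downloads the selected messages in full, at cost at most $\tau_g(G)$. The remaining hypergraph has no cycle of length at most $g$, and if it has any message the user runs the scheme above on it. When $\theta$ is a selected message, that scheme is run for an arbitrary fixed demand. Lemmas~\ref{lem:decode} and \ref{lem:privacy} give the first bound of Theorem~\ref{thm:main}(b).

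\smallskip\noindent$\bullet$ \textbf{Hypergraphs without cycles.} Take $J=1$ and omit the queries \eqref{eq:q2}. For each $w\in\theta$, add $\alpha_{v,1}$ over the whole component of $w$ in $G$ with $\theta$ deleted. By (P1) this gives $\overline M{}^{\theta}_{w,\theta}\widehat W_{\theta,1}$, and (P2) gives $W_\theta$. The proof of Lemma~\ref{lem:privacy} applies with $\Pi=1$, and the cost is $\delta N$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:exact}: Exact Capacity of Paths and Cycles}

For a path with $2T\mid N$, divide the servers into consecutive groups of $2T$. Lemma~\ref{lem:pieces}(i) gives $D^*\ge(1-\frac1{2T})N$, and Theorem~\ref{thm:main}(b) gives the reverse inequality.

For a cycle with $T\mid N$, Lemma~\ref{lem:pieces}(ii) gives
\begin{equation}\label{eq:cycle}
D^*\ge N-\frac{N/T-1}2=\frac{(2T-1)N+T}{2T}.
\end{equation}
We now give a scheme with this cost. Fix an orientation of the cycle, so that each server has a left and a right message. Number the servers $1,\ldots,N$ along this orientation, with $\theta$ as the left message of server $1$. Each message has $2N$ bits, indexed by the coordinates $(j,+)$ and $(j,-)$ for $j\in[1:N]$.

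\smallskip\noindent$\bullet$ \textbf{Queries.} In each coordinate, a server returns the sum of the bits of its two messages, with the following exceptions.
\begin{itemize}
\item[--] In coordinate $(j,+)$, server $j$ returns only its left bit, and the servers $j+T,j+2T,\ldots$ up to $N$ are silent.
\item[--] In coordinate $(j,-)$, server $j$ returns only its right bit, and the servers $j-T,j-2T,\ldots$ down to $1$ are silent.
\end{itemize}
The user assigns the bits of each message to the coordinates by an independent uniform permutation, and sends each server its requests in an independent uniform order.

\smallskip\noindent$\bullet$ \textbf{Correctness and cost.} In coordinate $(j,+)$ the answers of servers $1,\ldots,j$ add up to the desired bit. In coordinate $(j,-)$ the same holds for servers $j,\ldots,N$. Since $T\mid N$, server $i$ is silent in
\[
\left\lfloor\frac{i-1}T\right\rfloor+\left\lfloor\frac{N-i}T\right\rfloor=\frac NT-1
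\]
coordinates. The cost is $N(2N-N/T+1)/(2N)$, which matches \eqref{eq:cycle}.

\smallskip\noindent$\bullet$ \textbf{Privacy.} A coalition splits into maximal arcs of consecutive servers. Different arcs share no message and receive independent queries, so it suffices to consider one arc of at most $T$ servers.

In any coordinate, all exceptional servers are congruent modulo $T$. Since $T\mid N$, the arc contains at most one of them. Each server of the arc is silent in $N/T-1$ coordinates, returns only its left bit in one, and returns only its right bit in one. In all other coordinates the arc has no exception. These counts do not depend on $\theta$. Hence the requests to the arc for two demands differ only by a permutation of the coordinates, which the user's random permutations absorb. \qed

\section{Conclusions}

We determined the asymptotic capacity of $T$-private retrieval from regular $r$-replicated storage with few short cycles. In particular, the factor of two left open in \cite{RTY} is resolved for almost all regular graphs of each fixed degree, and the constant is $\frac{2T}{2T-1}$. Among regular graphs of a fixed degree at least two, the locally tree-like ones are exactly the asymptotically optimal designs.

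Three questions are left open. First, the error term in Theorem~\ref{thm:main}(b) is small only when the girth is large compared with a power of the degree, and we do not know whether \eqref{eq:limit} holds uniformly in the degree as the girth grows. Second, the lower bound for arbitrary regular storage, Theorem~\ref{thm:graphs}, is proved only for $r=2$. Third, the capacity remains unknown for general irregular graphs and for general graphs with many short cycles.

\end{document}
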